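\documentclass[10pt,twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noadjust]{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tc}{T_{\rm c}}
\newcommand{\dd}{\,{\rm d}}

\begin{document}

\title{A Short Derivation of the Optimal Feedback Rate in
Interference-Limited Multi-Antenna Cellular Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a Poisson downlink network in which base stations (BSs) use
limited feedback for either maximum ratio transmission (MRT) or zero
forcing (ZF). Park, Lee, Andrews, and Heath bounded from below the number
of feedback bits that maximizes the net spectral efficiency of this network.
We give a short proof of both of their bounds, with no Laplace transforms
or hypergeometric functions. For MRT, the Cauchy--Schwarz inequality
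suffices. For ZF, a change of variables makes the marginal gain of feedback
a monotone limit, whose value follows from the fact that the fractions of
power received from the BSs sum to one. The same proofs give upper bounds,
and they locate the ZF optimum up to an error that vanishes as the channel
coherence time grows.
\end{abstract}

\section{Introduction}
In a frequency division duplex cellular system, two considerations decide
how finely a user should quantize its channel:
\begin{itemize}
\item \emph{Downlink gain}: More feedback strengthens the desired signal or
weakens the inter-user interference (IUI). The benefit saturates, because
the inter-cell interference (ICI) remains.
\item \emph{Uplink cost}: Each feedback bit must be sent again in every
channel coherence block.
\end{itemize}
The optimum lies where the slope of the downlink spectral efficiency meets
the cost of one bit. Existing analysis reaches this slope through an
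integral formula for the spectral efficiency. In this paper, we
differentiate inside the expectation and work with the channel gains
themselves.

\subsection{Related Work}
For a single cell, the feedback needed by ZF was related to the
signal-to-noise ratio in \cite{jindal}. In \cite{park}, the Poisson point
process (PPP) model of \cite{andrews} was combined with a spherical-cap
quantization model \cite{yoo}, and the two bounds reproved here were
obtained as Theorems 3 and 6. Their proofs compute the Laplace transforms
of the signal, the IUI, and the ICI, the last being hypergeometric. The
transforms are inserted into a lemma of Hamdi \cite{hamdi}, and the result
is differentiated. For ZF, the ICI transform is then bounded, and the
integral is split into two ranges that are approximated separately.

In later work, two-sided bounds on the slope and a closer estimate of the
optimum were given in \cite{min}. The asymptotic analysis was generalized in
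\cite{kang}, and block diagonalization was treated in \cite{kim,bd}, where
\cite{bd} again proceeds by bounding the ICI transform. Only the abstracts
of \cite{min,kang,kim,bd} were available to us. We therefore claim no
priority for our upper bounds or for the sharper ZF constant. The
contribution is the proof.

Several ingredients come from the study of the signal-to-interference ratio
(SIR). The mean of the normalized ICI is due to \cite{misr}. Selecting the
nearest BS by an indicator, applying the Campbell--Mecke formula, and
rescaling is the method used for SIR tails in \cite{ganti}; see also
\cite{miyoshi}. Fractions of the total received power were studied in
\cite{keeler,fractions}, and the role of a single fractional moment of the
fading is known from, e.g., \cite{bkk}. Comparing the slope with the cost
of a bit is the strategy of \cite{park}.

\subsection{Contributions}
Let $N\ge2$ be the number of BS antennas, $\beta>2$ the pathloss exponent,
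and $\Tc>0$ the coherence time. We work in the model of \cite{park} and use
none of its lemmas. For MRT, we show that the optimum number of bits
satisfies
\begin{equation}\label{eq:intro_mrt}
B^\star_{\rm MRT}\ge(N-1)\log_2\frac{(\beta-2)(N+\Tc)}{(\beta-2)N+\beta}
\end{equation}
for every $\Tc$, which is \cite[Theorem 3]{park}. For ZF, we show that as
$\Tc\to\infty$,
\begin{equation}\label{eq:intro_zf}
B^\star_{\rm ZF}=(N-1)\frac{\beta}{2}\log_2\frac{\Tc}{N-1+2/\beta}+o(1).
\end{equation}
It follows that the approximate lower bound of \cite[Theorem 6]{park} is a
true lower bound for all large $\Tc$. Each proof rests on one short lemma
about the slope, and neither needs the spectral efficiency to be concave.

Section II sets up the model. Sections III and IV treat MRT and ZF,
Section V compares the formulas, and Section VI concludes.

\section{Models and Metrics}
Throughout, $B\ge0$ is the number of feedback bits, and
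\[
n=N-1,\qquad p=\beta/2>1,\qquad \delta=2^{-B/n}.
\]
Thus ${\rm d}\delta/{\rm d}B=-(\delta\ln2)/n$. We write ${\rm Gamma}(m)$
for the Gamma law with shape $m$ and unit scale. Its moment of order $s>0$
is $\Gamma(m+s)/\Gamma(m)$.

\subsection{Network Model}
The BSs ${\bf d}_1,{\bf d}_2,\dots$, ordered by distance from a user at the
origin, form a planar PPP of density $\lambda$. The user is served by
${\bf d}_1$, fading is independent Rayleigh, and noise is neglected. The
areas $u_i=\pi\lambda\|{\bf d}_i\|^2$ form a unit-rate PPP on $(0,\infty)$,
and the path gain of BS $i$ is proportional to $u_i^{-p}$.

Each BS serves $K$ users, with $K=1$ for MRT and $K=N$ for ZF. As in
\cite{park}, the fading gains $G_i$ of the interfering BSs are independent
${\rm Gamma}(K)$ marks. The ICI divided by the serving path gain is
\begin{equation}\label{eq:I}
I=u_1^{p}\sum_{i\ge2}G_iu_i^{-p}.
\end{equation}
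Given $u_1$, the other points form a unit-rate PPP on $(u_1,\infty)$. Since
$\E[u_1]=1$, Campbell's formula gives
\begin{equation}\label{eq:EI}
\E[I]=\E\left[Ku_1^p\int_{u_1}^\infty t^{-p}\dd t\right]
=\frac{K}{p-1}=\frac{2K}{\beta-2}.
\end{equation}

\subsection{Feedback Model}
Let $\theta$ be the angle between the serving channel ${\bf h}$ and its
quantized direction $\hat{\bf h}$. In the spherical-cap model,
$\sin^2\theta=\delta W$, where $W$ has density $nw^{n-1}$ on $(0,1)$ and is
independent of $\|{\bf h}\|^2\sim{\rm Gamma}(N)$. Put
\[
A=\|{\bf h}\|^2W,\qquad H=\|{\bf h}\|^2(1-W).
\]
A change of variables shows that $(A,H)$ has density
$a^{n-1}e^{-a-h}/(n-1)!$. Hence $A\sim{\rm Gamma}(n)$ and
$H\sim{\rm Gamma}(1)$ are independent, as is known from \cite{yoo}.

\subsection{Performance Metrics}
\subsubsection{Single-User MRT}
The beam is $\hat{\bf h}$, so the desired gain is
$\|{\bf h}\|^2(1-\delta W)$ and
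\begin{equation}\label{eq:sir_mrt}
{\rm SIR}_{\rm MRT}=\frac{H+(1-\delta)A}{I}.
\end{equation}

\subsubsection{Multi-User ZF}
The user's own beam is determined by the other users' feedback, so the
desired gain is ${\rm Gamma}(1)$. The other $n$ beams are orthogonal to
$\hat{\bf h}$. The component of ${\bf h}$ orthogonal to $\hat{\bf h}$ is
isotropic with squared norm $\delta A$, so it is $\sqrt\delta$ times a
standard complex Gaussian vector in $n$ dimensions. Each of these beams
therefore leaks $\delta$ times a ${\rm Gamma}(1)$ variable. The model of
\cite[Sec.~IV-A and App.~D]{park} takes the desired gain and the $n$
leakages to be mutually independent, and we adopt this assumption. Reusing
the letters $H$ and $A$, we have
\begin{equation}\label{eq:sir_zf}
{\rm SIR}_{\rm ZF}=\frac{H}{\delta A+I}.
\end{equation}

In both \eqref{eq:sir_mrt} and \eqref{eq:sir_zf}, the variables
$H\sim{\rm Gamma}(1)$ and $A\sim{\rm Gamma}(n)$ and the marked PPP are
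independent, and their laws do not involve $B$.

\subsection{Net Spectral Efficiency}
The ergodic and the net spectral efficiencies are
\[
R(B)=\E[\log_2(1+{\rm SIR})],\quad R_{\rm Net}(B)=R(B)-\frac{B}{\Tc}.
\]
As in the proofs of \cite{park}, $B$ is a real variable, and $B^\star$
denotes any maximizer of $R_{\rm Net}$ on $[0,\infty)$. Integer $B$ is
discussed in Remark~\ref{rem:int}.

A maximizer exists. Indeed, ${\rm SIR}\le(H+A)/I$ and
$I\ge G_2(u_1/u_2)^p$, so
\[
\ln(1+{\rm SIR})\le H+A+|\ln G_2|+p|\ln u_1|+p|\ln u_2|.
\]
The right side is free of $B$, and it is integrable because all five
variables have Gamma laws. Thus $R$ is bounded and continuous.

\section{Single-User Maximum Ratio Transmission}
In this section, we bound the slope of $R_{\rm MRT}$ from both sides and
read off bounds on the optimum.

\subsection{Slope of the Ergodic Spectral Efficiency}
\begin{lemma}\label{lem:mrt}
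For $B>0$,
\begin{equation}\label{eq:slope_mrt}
\frac{\delta}{\frac{\beta}{\beta-2}+N(1-\delta)}\le R'_{\rm MRT}(B)
\le\frac{\delta}{n(1-\delta)}.
\end{equation}
\end{lemma}
\begin{proof}
Let $Z=I+H+(1-\delta)A$, so that $1+{\rm SIR}_{\rm MRT}=Z/I$. The
derivative of $\log_2(Z/I)$ in $B$ is $\delta A/(nZ)$, which lies between
$0$ and $\delta/(n(1-\delta))$. This justifies differentiating inside the
expectation,
\begin{equation}\label{eq:deriv_mrt}
R'_{\rm MRT}(B)=\frac{\delta}{n}\,\E\left[\frac AZ\right],
\end{equation}
and gives the upper bound. For the lower bound,
\[
\E\left[\frac AZ\right]\overset{(a)}{\ge}\frac{(\E[A])^2}{\E[AZ]}
\overset{(b)}{=}\frac{n^2}{n\left(\frac{2}{\beta-2}+1\right)+(1-\delta)nN},
\]
where (a) is the Cauchy--Schwarz inequality, and (b) uses independence,
\eqref{eq:EI}, $\E[A]=n$, and $\E[A^2]=nN$.
\end{proof}

The lower bound in \eqref{eq:slope_mrt} is the one reached in
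\cite[App.~C]{park} by applying Jensen's inequality to three Laplace
transforms.

\subsection{Bounds on the Optimum Number of Feedback Bits}
\begin{theorem}\label{thm:mrt}
In single-user MRT, for every $\Tc>0$, we have
$B_{\rm L}\le B^\star_{\rm MRT}\le B_{\rm U}$, where
\begin{align*}
B_{\rm L}&=(N-1)\log_2\frac{(\beta-2)N+(\beta-2)\Tc}{(\beta-2)N+\beta},\\
B_{\rm U}&=(N-1)\log_2\left(1+\frac{\Tc}{N-1}\right).
\end{align*}
\end{theorem}
\begin{proof}
See Appendix~\ref{app:mrt}.
\end{proof}

Since both bounds have the same leading term, the scaling law of
\cite[Corollary 2]{park} holds for the optimum itself.

\begin{corollary}
For fixed $N$ and $\beta$, as $\Tc\to\infty$,
$B^\star_{\rm MRT}=(N-1)\log_2\Tc+O(1)$.
\end{corollary}

\section{Multi-User Zero Forcing}
In this section, we find the exact decay of the slope of $R_{\rm ZF}$. The
only tool is the Mecke formula \cite[Ch.~4]{last}, which we state for the
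marked PPP $\Pi=\{(u_i,G_i)\}_{i\ge1}$. If $f\ge0$ is measurable and
$G\sim{\rm Gamma}(N)$ is independent of $\Pi$, then
\begin{multline}\label{eq:mecke}
\E\Big[\sum_{i\ge1}f\big(u_i,G_i,\Pi\setminus\{(u_i,G_i)\}\big)\Big]\\
=\int_0^\infty\E[f(u,G,\Pi)]\dd u.
\end{multline}

\subsection{Slope of the Ergodic Spectral Efficiency}
\begin{lemma}\label{lem:zf}
There is a positive nondecreasing function $\rho$ on $[0,\infty)$, with
$\rho(B)\to1$ as $B\to\infty$, such that
\begin{equation}\label{eq:slope_zf}
R'_{\rm ZF}(B)=\rho(B)\,\frac{\delta^{1/p}}{n+1/p}.
\end{equation}
\end{lemma}
\begin{proof}
The derivative in $B$ of $\log_2(H+\delta A+I)-\log_2(\delta A+I)$ lies in
$(0,1/n)$, so we may differentiate inside the expectation:
\begin{equation}\label{eq:deriv_zf}
nR'_{\rm ZF}(B)=\E\left[\frac{\delta A}{\delta A+I}\cdot
\frac{H}{H+\delta A+I}\right]>0.
\end{equation}
Let $J=\sum_{i\ge1}G_iu_i^{-p}$. It equals $u_1^{-p}(G_1+I)$, so it is
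almost surely positive and finite. We regard $J$ and $u_1$ as functions of
the configuration $\Pi$, and we apply \eqref{eq:mecke} twice.

First, take $f(u,g,\Pi)={\bf 1}\{u<u_1\}\varphi(u^pJ)$ with $\varphi\ge0$.
Only the nearest BS is closer than all the remaining ones, so the sum in
\eqref{eq:mecke} reduces to $\varphi(I)$. Hence
\[
\E[\varphi(I)]=\int_0^\infty\E\big[{\bf 1}\{u<u_1\}\varphi(u^pJ)\big]\dd u.
\]
Apply this to \eqref{eq:deriv_zf} with $(H,A)$ held fixed, and substitute
$u=(\delta A)^{1/p}v$. By Tonelli's theorem,
\begin{equation}\label{eq:rescaled}
\frac{nR'_{\rm ZF}(B)}{\delta^{1/p}}
=\int_0^\infty\E\left[\frac{A^{1/p}}{1+v^pJ}\,w_\delta(v)\right]\dd v,
\end{equation}
where
\[
w_\delta(v)={\bf 1}\{(\delta A)^{1/p}v<u_1\}\,
\frac{H}{H+\delta A(1+v^pJ)}.
\]
As $\delta$ decreases to $0$, both factors of $w_\delta(v)$ increase to $1$.
By monotone convergence, \eqref{eq:rescaled} increases to
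\[
c\,\E[A^{1/p}],\quad\text{where }
c=\int_0^\infty\E\left[\frac{1}{1+v^pJ}\right]\dd v.
\]

Second, take $f(u,g,\Pi)=g/(g+u^pJ)$. The $i$th term of the sum in
\eqref{eq:mecke} is now $G_iu_i^{-p}/J$, the fraction of $J$ contributed by
BS $i$. These fractions sum to one, so the substitution $u=G^{1/p}v$ gives
\[
1=\int_0^\infty\E\left[\frac{G}{G+u^pJ}\right]\dd u=c\,\E[G^{1/p}].
\]
Therefore \eqref{eq:rescaled} increases to
\[
\frac{\E[A^{1/p}]}{\E[G^{1/p}]}
=\frac{\Gamma(n+1/p)}{\Gamma(n)}\cdot\frac{\Gamma(n+1)}{\Gamma(n+1+1/p)}
=\frac{n}{n+1/p}.
\]
Define $\rho(B)$ as \eqref{eq:rescaled} divided by this limit.
\end{proof}

The substitution also explains why the pathloss exponent matters for ZF.
An extra bit helps mainly those users whose IUI is at least comparable to
their ICI. They have $u_1$ of order $\delta^{1/p}$, so they make up a
fraction of order $\delta^{2/\beta}$ of all users. With MRT, an extra bit
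gives a typical user a gain of order $\delta$.

\subsection{Bounds on the Optimum Number of Feedback Bits}
\begin{theorem}\label{thm:zf}
Let
\[
\hat B=(N-1)\frac\beta2\log_2\frac{\Tc}{N-1+2/\beta}.
\]
In multi-user ZF, $B^\star_{\rm ZF}\le\max\{\hat B,0\}$ for every $\Tc>0$.
For each $\varepsilon>0$, there is $T_0=T_0(N,\beta,\varepsilon)$ such that
$B^\star_{\rm ZF}\ge\hat B-\varepsilon$ whenever $\Tc\ge T_0$.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:zf}.
\end{proof}

The following corollary gives \cite[Theorem 6 and Corollary 4]{park}, with
an inequality in place of the approximation in the former.

\begin{corollary}
Fix $N$ and $\beta$. For all sufficiently large $\Tc$,
\[
B^\star_{\rm ZF}\ge\tilde B=(N-1)\log_2\left[\left(
\frac{\beta\,\Gamma(1-\frac2\beta)\,\Tc}{2N\big(-\Gamma(-\frac2\beta)\big)}
\right)^{\beta/2}\right].
\]
Moreover, $B^\star_{\rm ZF}=(N-1)\frac\beta2\log_2\Tc+O(1)$.
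\end{corollary}
\begin{proof}
Since $\Gamma(1-\frac2\beta)=-\frac2\beta\Gamma(-\frac2\beta)$, we have
$\tilde B=np\log_2(\Tc/N)$. Thus
\begin{equation}\label{eq:gap}
\hat B-\tilde B=np\log_2\frac{n+1}{n+1/p},
\end{equation}
which is positive and independent of $\Tc$. Both claims follow from
Theorem~\ref{thm:zf} with this value of $\varepsilon$.
\end{proof}

\begin{remark}\label{rem:int}\normalfont
In \cite{park}, the problem is posed over the integers, relaxed to real
$B$, and the answer is rounded up. The rounded optimum
$\lceil B^\star\rceil$ inherits our lower bounds. Our proofs also cover the
exact integer maximizers. They show that $R_{\rm Net}$ strictly increases up
to the lower bound and strictly decreases beyond the upper bound, so these
maximizers lie between the floor of the one and the ceiling of the other.
Appendix~\ref{app:int} shows that the floor cannot be omitted. Hence
\eqref{eq:intro_mrt} has to be read as a statement about the relaxed
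problem.
\end{remark}

\section{Numerical Comparisons}
Table~\ref{tab} evaluates the closed forms; no simulation is involved. In
these examples, Theorem~\ref{thm:mrt} confines the MRT optimum to an
interval shorter than four bits. For ZF, \eqref{eq:gap} is the limiting
distance between the optimum and the bound of \cite{park}, and it is about
one bit. As in \cite{park}, we do not quantify how large $\Tc$ must be for
the ZF lower bound to apply.

\begin{table}[!t]
\caption{Feedback bits for $\beta=4$ and $\Tc=1000$}\label{tab}
\centering
\begin{tabular}{c|cc|cc}
\hline
 & \multicolumn{2}{c|}{MRT} & \multicolumn{2}{c}{ZF}\\
$N$ & $B_{\rm L}$ & $B_{\rm U}$ & $\tilde B$ & $\hat B$\\
\hline
2 & 7.97 & 9.97 & 17.93 & 18.76\\
4 & 22.16 & 25.16 & 47.79 & 48.95\\
8 & 46.59 & 50.18 & 97.52 & 98.82\\
\hline
\end{tabular}
\end{table}

\section{Conclusions}
We proved the feedback bounds of \cite{park} without computing the SIR
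distribution or the ergodic spectral efficiency. For MRT, the network enters
only through the mean ICI. For ZF, it enters through one constant, which is
fixed by adding up the fractions of received power. The results rest on the
spherical-cap model and, for ZF, on the fading and independence assumptions
of \cite{park}. Carrying the argument over to practical codebooks is a
natural next step.

\appendices
\section{Proof of Theorem 1}\label{app:mrt}
The left side of \eqref{eq:slope_mrt} exceeds $1/\Tc$ exactly when
$\delta(N+\Tc)>N+\frac{\beta}{\beta-2}$, that is, when $B<B_{\rm L}$. The
right side is below $1/\Tc$ exactly when $\delta(n+\Tc)<n$, that is, when
$B>B_{\rm U}$. Hence $R'_{\rm Net}>0$ for $0<B<B_{\rm L}$ and
$R'_{\rm Net}<0$ for $B>B_{\rm U}$. Since $R_{\rm Net}$ is continuous on
$[0,\infty)$, every maximizer lies in $[B_{\rm L},B_{\rm U}]$.
\hfill$\square$

\section{Proof of Theorem 2}\label{app:zf}
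By Lemma~\ref{lem:zf} and the definition of $\hat B$,
\[
\Tc R'_{\rm ZF}(B)=\rho(B)\,2^{(\hat B-B)/(np)}.
\]
Since $\rho\le1$, this is below $1$ for $B>\hat B$, which gives the upper
bound. As $\Tc\to\infty$ we have $\hat B\to\infty$, so eventually
\[
\rho(0)\,2^{\hat B/(2np)}>1\quad\text{and}\quad
\rho(\hat B/2)\,2^{\varepsilon/(np)}>1.
\]
Because $\rho$ is nondecreasing, the first inequality gives
$\Tc R'_{\rm ZF}>1$ on $[0,\hat B/2]$, and the second gives it on
$[\hat B/2,\hat B-\varepsilon]$. Thus $R_{\rm Net}$ strictly increases on
$[0,\hat B-\varepsilon]$. \hfill$\square$

\section{Example for Remark 1}\label{app:int}
This example is not used in the proofs. Consider MRT with $\Tc=101$, and let
$N,\beta\to\infty$. Then $B_{\rm L}\to100/\ln2>144.2$. In probability,
$I\to0$ by \eqref{eq:EI}, and $(1-\delta)A\to B\ln2$ for each fixed $B$. The
ratio of the values of $Z$ at $B=145$ and $B=144$ lies in $[1,145/144]$, so
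bounded convergence gives
\[
R(145)-R(144)\to\int_{144}^{145}\E\left[\frac1{H+t\ln2}\right]\dd t.
\]
For $Y=H+x$ and $m=x+1$, the identity
$\frac1Y=\frac1m-\frac{Y-m}{m^2}+\frac{(Y-m)^2}{m^2Y}$ yields
$\E[1/Y]\le\frac1m+\frac1{xm^2}$. The limit is therefore at most
\[
\log_2\frac{1+145\ln2}{1+144\ln2}+10^{-6}<0.00989<\frac1{101}.
\]
By \eqref{eq:deriv_mrt}, $R_{\rm MRT}$ is concave, so later increments are
no larger. For large $N$ and $\beta$, every integer maximizer is thus at
most $144<B_{\rm L}$.

\end{document}
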